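# Two short proofs of the dubious chores theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosseini, Kavner, Wąs and Xia proved that additive chores can always be divided among $n$ agents so that the allocation is fractionally Pareto optimal and becomes envy-free after at most $2n-2$ dubious chores are added. Their proof rests on the existence of a competitive equilibrium with equal incomes and on a theorem about rounding it. We give a short proof from first principles that needs neither. With the classical KKM lemma, the same set-up gives the optimal bound $n-1$ in a few lines, with no rounding or reallocation step.

## 1. Introduction

Let $N$ be a set of $n$ agents and $M$ a set of $m$ chores. Chore $c$ costs agent $i$ the amount $d_{ic}\ge 0$. For a set or multiset $S$ of chores, write $d_i(S)=\sum_{c\in S}d_{ic}$. An *allocation* is a partition $A=(A_i)_{i\in N}$ of $M$ into possibly empty bundles.

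An allocation is *fractionally Pareto optimal* (fPO) if no fractional division of the chores makes some agent's cost smaller and no agent's cost larger.

It is *envy-free up to $k$ dubious chores* (DEF-$k$) if there are multisets $D_j$ of chores with $\sum_j|D_j|\le k$ and

$$d_i(A_i)\le d_i(A_j)+d_i(D_j)\qquad\text{for all } i,j\in N.$$

The chores in $D_j$ are copies that agent $j$ appears to do but does not pay for.

The main theorem of Hosseini, Kavner, Wąs and Xia is the following.

**Theorem 1** ([8, Theorem 4]). *Every instance has an allocation that is fPO and DEF-$(2n-2)$.*

They leave open whether $n-1$ dubious chores suffice. We prove this as well.

**Theorem 2.** *Every instance has an allocation that is fPO and DEF-$(n-1)$.*

The bound $n-1$ is optimal. If there is a single chore, costing everyone $1$, then each agent other than its owner needs a copy.

### Previous proofs

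**Through competitive equilibrium.** The proof in [8] is short because it cites its main steps. Written out, it has four parts:

1. Obtain a fractional competitive equilibrium with equal incomes. Existence is due to Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya [5]. It also follows from the KKT conditions of a program of Chaudhury, Kroer, Mehta and Nan [7].
2. Cancel the cycles in its support.
3. Round it so that every income rises or falls by at most the price of one chore. This is a theorem of Barman and Krishnamurthy [3], adapted to chores by Brânzei and Sandomirskiy [6].
4. Give two dubious chores to every agent but one.

**Through EF1.** Mahara [12] proved that fPO is compatible with envy-freeness up to one chore (EF1). For generic costs, he uses the KKM lemma to obtain $n$ allocations with common prices, and then runs an iterative algorithm to reach a price-EF1 allocation. Barman and Verma [4] generalized the result and simplified the algorithm. Mahara's price guarantee, together with [8, Lemma 1] and a limit argument, implies Theorem 2. So we claim only the proofs as new, not the bounds.

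### What is new

Each proof rests on one observation that, to my knowledge, has not been used for this problem.

* **For Theorem 1, an upper bound on bundle prices is enough**, because the dubious chores can be counted by averaging. We therefore need no fractional equilibrium, multipliers, cycle cancelling or two-sided rounding. The upper bound comes from varying one coordinate at the maximum of one function. The proof invokes nothing beyond elementary calculus and basic facts about forests.

* **For Theorem 2, one of the $n$ allocations given by the KKM lemma is already a solution.** The other allocations supply its dubious chores. This removes the whole algorithmic stage of [4, 12]. Using reciprocals of the usual welfare weights also removes their shift of the weights away from the boundary of the simplex.

Several ingredients are borrowed. Section 2 is standard, and generic costs are used similarly in [2, 4, 12]. In Section 3, the function $\Phi$ is a scale-invariant form of the objective in [7], and the assignment in a forest is the device of Lenstra, Shmoys and Tardos [11]. The use of KKM on welfare weights for indivisible items is due to [9] and [2]. Covering sets defined by the worst-priced bundle appear in [4]. Forests are used to count tied or copied items in [1, 2].

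## 2. Set-up

Both theorems are trivial if $n=1$ or $m=0$, so assume $n\ge2$ and $m\ge1$.

### Certificates

A *$k$-certificate* consists of weights $u_i>0$, prices $p_c\ge0$, an allocation $A$, and multisets $D_j$ with $\sum_j|D_j|\le k$, such that

$$d_{ic}\ge u_ip_c\quad\text{for all } i,c,\ \text{ with equality if } c\in A_i, \tag{1}$$

$$p(A_i)\le p(A_j)+p(D_j)\quad\text{for all } i,j. \tag{2}$$

Here $p(S)=\sum_{c\in S}p_c$. The allocation in a $k$-certificate is DEF-$k$, because

$$d_i(A_i)=u_i\,p(A_i)\le u_i\,p(A_j)+u_i\,p(D_j)\le d_i(A_j)+d_i(D_j).$$

It is also fPO. By (1), every fractional division $(x_{ic})$ satisfies

$$\sum_i\frac1{u_i}\sum_c x_{ic}d_{ic}\ \ge\ p(M)\ =\ \sum_i\frac{d_i(A_i)}{u_i},$$

whereas a Pareto improvement would make the left side smaller than the right. So it suffices to find certificates.

### Prices from weights

Suppose all costs are positive. For a nonzero vector $u\in\mathbb R^N_{\ge0}$, put

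$$p_c=\frac{1}{\max_i\,(u_i/d_{ic})}. \tag{3}$$

These prices are positive, depend continuously on $(d,u)$, and satisfy $d_{ic}\ge u_ip_c$.

Call the pair $(i,c)$ *tight* if $d_{ic}=u_ip_c$, that is, if $i$ attains the maximum in (3). The tight pairs form a bipartite graph $G(u)$ on $N\cup M$. Every chore has a neighbour in $G(u)$, and an agent with $u_i=0$ has none. An allocation is *tight* if it gives each chore to one of its neighbours. This is exactly condition (1).

Write $\Delta=\{u\in\mathbb R^N_{\ge0}:\sum_iu_i=1\}$.

### Generic costs

Call a positive cost matrix *generic* if, on every cycle of the complete bipartite graph on $N\cup M$, the product of the costs on the odd-numbered edges differs from the product on the even-numbered edges. This excludes the zero sets of finitely many nonzero polynomials, so generic matrices are dense among positive ones.

*For generic costs, $G(u)$ is a forest.* Indeed, on a cycle of tight pairs, both products would equal $\prod u_i\prod p_c$, taken over the vertices of the cycle.

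**Lemma.** *Fix $n$ and $k$. If every generic instance has a $k$-certificate, then so does every instance.*

*Proof.* First let $d$ be positive. Take generic matrices converging to $d$, and a $k$-certificate for each. Rescale weights and prices so that the weights lie in $\Delta$. By (1), the prices are given by (3).

There are finitely many choices of $(A,D)$, and $\Delta$ is compact. So along a subsequence, $(A,D)$ is constant and the weights converge. The prices then converge too, and (1) and (2) hold in the limit. If a limit weight $u_i$ is zero, then $A_i=\varnothing$ by (1), and we may replace $u_i$ by $\min_c d_{ic}/p_c>0$.

For general $d$, take a certificate for the chores that cost everyone a positive amount. (If there are none, take unit weights and empty $A_j,D_j$.) Give each remaining chore, at price $0$, to an agent for whom it costs $0$. This preserves (1) and (2). ∎

From now on, the costs are generic.

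## 3. Proof of Theorem 1

With the prices (3), define

$$\Phi(u)=p(M)^n\prod_{i}u_i .$$

This function is continuous and is unchanged when $u$ is scaled. It therefore has a global maximum, attained at some $u\in\Delta$. All weights at this point are positive, since $\Phi$ is positive exactly when all weights are.

Fix this $u$. Let $\mu=p(M)/n$ be the average bundle price, and let $P=\max_cp_c$.

**Step 1: the set $B_i$ of chores whose only neighbour is $i$ satisfies $p(B_i)\le\mu$.**

Divide $u_i$ by $1+\varepsilon$, for a small $\varepsilon>0$. By (3), the prices in $B_i$ are multiplied by $1+\varepsilon$. Every other chore is tight for another agent, so its price is unchanged. Hence $\Phi$ is multiplied by

$$\frac{\bigl(1+\varepsilon\,p(B_i)/p(M)\bigr)^n}{1+\varepsilon}\ \ge\ \frac{1+\varepsilon\,p(B_i)/\mu}{1+\varepsilon},$$

where we used $(1+x)^n\ge1+nx$. By maximality this factor is at most $1$, so $p(B_i)\le\mu$.

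**Step 2: some tight allocation has all bundle prices at most $\mu+P$.**

Root each tree of the forest $G(u)$ at an agent. Give $B_i$ to agent $i$. Every remaining chore has at least two neighbours, so it has a child; give it to any child. In the resulting tight allocation $A$, agent $i$ holds $B_i$ and at most one other chore, namely its parent. Hence

$$T:=\max_i p(A_i)\le\mu+P .$$

**Step 3: count the dubious chores.**

Let $D_j$ consist of $\lceil (T-p(A_j))/P\rceil$ copies of a chore of price $P$. Then $p(A_j)+p(D_j)\ge T$, which gives (2).

For an agent with $p(A_j)=T$, the ceiling adds nothing. For each of the other $n-1\ge1$ agents, it adds less than $1$. Since $\sum_jp(A_j)=n\mu$, we get

$$\sum_j|D_j|\ <\ \frac{n(T-\mu)}{P}+(n-1)\ \le\ 2n-1 .$$

The left side is an integer, so $(u,p,A,D)$ is a $(2n-2)$-certificate. ∎

## 4. Proof of Theorem 2

This proof is independent of Section 3, so it is also a second proof of Theorem 1. It uses one classical result.

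**KKM lemma** [10]. *Let $C_1,\dots,C_n$ be closed subsets of $\Delta$. If every $u\in\Delta$ lies in some $C_j$ with $u_j>0$, then $C_1\cap\dots\cap C_n\neq\varnothing$.*

With the prices (3), define

$$C_j=\{u\in\Delta:\ \text{some allocation $A$ that is tight for $u$ has } p(A_j)=\max\nolimits_i p(A_i)\}.$$

For a fixed $A$, these conditions are equations between continuous functions of $u$. There are finitely many allocations, so $C_j$ is closed.

The sets $C_j$ cover $\Delta$, because every $u$ has a tight allocation. Moreover, $u\in C_j$ implies $u_j>0$: a bundle of highest price is nonempty, and an agent of weight zero has no tight chore.

The KKM lemma now gives a point $u$ lying in every $C_j$. In particular, all its weights are positive. For each $j$, choose a tight allocation $A^j$ in which the bundle $X_j$ of agent $j$ has the highest price. Choose $\ell$ minimizing $p(X_\ell)$, and put

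$$A=A^\ell,\qquad D_j=X_j\setminus A_j .$$

Condition (1) holds because $A$ is tight. Condition (2) holds because, for all $i$ and $j$,

$$p(A_i)\le p(X_\ell)\le p(X_j)\le p(A_j)+p(D_j).$$

Finally, the pairs $(j,c)$ with $c\in A_j\cup D_j$ are $m+\sum_j|D_j|$ distinct edges of $G(u)$. A forest on $m+n$ vertices has at most $m+n-1$ edges. Hence $\sum_j|D_j|\le n-1$, and $(u,p,A,D)$ is an $(n-1)$-certificate. ∎

**Remarks.**

1. In this proof each $D_j$ is a set disjoint from $A_j$, and the reduction in the Lemma preserves this. So in Theorem 2 no agent needs to appear to do the same chore twice.
2. Like [8, Theorem 4], both theorems are existence statements. We make no claim about running time.
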